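# The temperature scale of the dilute dipolar spin glass in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomly placed Ising dipoles have resisted rigorous analysis because their interaction is not absolutely summable and because rare dense regions stay frozen at the temperatures of interest. Simulations at finitely many concentrations $x$ indicate a spin glass transition at $T_x\propto x$. For the dipolar model of diluted spin ice with coupling $D$, we prove that the spin glass susceptibility is at most $2$ for all $T\ge CDx$, at every concentration and system size, where $C$ is an absolute constant. Hence $T_x\le CDx$. The bound available from earlier rigorous criteria does not vanish with $x$. We also prove that the susceptibility diverges as $x$ and $T/(Dx)$ tend to zero in large systems. The temperature at which it exceeds any fixed large value is therefore of order $Dx$, from above and from below. The proof yields a cluster dynamics with spectral gap at least $7/8$. Positivity of $T_x$ itself is not proved.

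*Introduction:* Dilute dipolar Ising magnets are frustrated by the angular dependence of their interaction and disordered by the positions of their moments. The best known example is LiHo$_x$Y$_{1-x}$F$_4$. Another is formed by the "ghost spins" that describe vacancies in spin ice [1]. A $1/r^3$ coupling at the mean spacing is proportional to $x$, so scaling arguments [2] and mean-field theory [3] suggest $T_x\propto x$. The strongest couplings, however, do not decrease with $x$, and these arguments do not control them.

The best evidence so far is numerical. Following Refs. [4,5], Andresen, Katzgraber, Oganesyan and Schechter found a linear law for uniaxial dipoles down to $x=10^{-3}$, while remarking that rigorous conclusions were out of reach [6]. Bose, Moessner and Sen found the same law for ghost spins at $x=1/32$, $1/64$ and $1/128$, and estimated two critical exponents [7]. Both studies needed cluster moves to equilibrate tightly coupled spins.

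Existing rigorous methods do not reach $T\sim Dx$. Criteria based on $\sum_j|J_{ij}|$ fail because this sum diverges with the system size. Fröhlich and Zegarlinski allow non-summable couplings but take them to be independent [8], which is false for positional disorder. Rare regions have been controlled for short-range interactions [9,10] and on sparse random graphs [11]. The closest applicable result is the criterion of Bauerschmidt and Bodineau [12] (see also [13]), which gives a uniform logarithmic Sobolev inequality when the spectrum of $J/T$ has width below one. It yields $T_x=O(D)$. It cannot yield more, because a single pair of neighbouring spins makes the spectral width of $J$ of order $D$. We know of no earlier rigorous bound on $T_x$ that vanishes as $x\to0$.

In this work we prove $T_x=O(Dx)$, and show that $Dx$ is the exact scale on which spin glass correlations become large. We use the Gaussian transformation and convexity as in Ref. [12], and sort rare regions by scale in the spirit of Ref. [9]. The new step is an induction that absorbs these regions one scale at a time, with a summable loss of convexity despite the non-summable interaction.

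*The Model:* Take $L^3$ cubic cells of the pyrochlore lattice, with nearest-neighbour distance $a$ and periodic boundaries. The torus has side $\Lambda$, volume $V$ and distance function $d$. A uniformly random set $X$ of $N=16xL^3$ sites carries spins $S_i=\pm1$ along the local easy axes $\hat e_i$. As in Ref. [7],

$$
\mathcal H=\sum_{i<j}J_{ij}S_iS_j,\qquad J_{ij}=Da^3\,\hat e_i\cdot\mathcal D(r_i-r_j)\hat e_j ,
$$

where $\mathcal D$ is the Ewald sum of $(1-3\hat r\hat r^{T})/r^3$ without a demagnetization term:

$$
\mathcal D(r)=\frac{4\pi}{V}\sum_{q\ne0}\hat q\hat q^{T}e^{iq\cdot r}.\tag{1}
$$

This distribution is smooth for $r\neq0$. Thermal and disorder averages are written $\langle\cdot\rangle$ and $[\cdot]$. Any $n$ given sites are all occupied with probability at most $x^n$. The letter $c$ denotes an absolute constant that may change from line to line.

*Cluster construction:* We measure lengths in units of

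$$
R=a\,(C_0D/T)^{1/3},
$$

with an absolute constant $C_0$ fixed in Appendix A. Set $\lambda_0=s_0=1$ and $\ell_0=0$. For $k\ge1$ set

$$
p_1=200,\quad p_{k+1}=p_k^3,\quad \lambda_k=2^{p_k},\quad \ell_k=\lambda_k^{64p_k},\quad s_k=\ell_k^3 .
$$

These scales satisfy $2\lambda_ks_k\le\lambda_{k+1}$.

An $s$-component of a set of spins is a maximal subset connected by steps of length at most $s$. Start with $E_0=X$. The $s_k$-components of $E_k$ with at most $\lambda_k$ spins are the *groups of level $k$*. Let $Y_k$ be their union, and put

$$
E_{k+1}=E_k\setminus Y_k,\qquad X_k=Y_0\cup\dots\cup Y_k .
$$

Level $0$ thus consists of the isolated spins.

Surround each spin of level $j$ by a closed ball of radius $\ell_j$, and let $U_k$ be the union of the balls of levels $j\le k$. The spins of $X_k$ in one connected component of $U_k$ form a *$k$-cluster*. The procedure ends at some $k_*$ with $X_{k_*}=X$, and we call the $k_*$-clusters simply *clusters*. They depend only on the positions and on $T/D$.

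For a group $G$ of level $k$, let $\hat G$ be the union of the $k$-clusters that meet it.

**Lemma 1.** For $k\ge1$:

(a) A ball of radius $r\ge1$ contains at most $\lambda_k^2r^3$ spins of $X_k$.

(b) The components of $U_{k-1}$ have diameter at most $\lambda_k$.

(c) The sets $\hat G$ of level $k$ have at most $\ell_k^4$ spins each and are more than $s_k/2$ apart.

*Proof.* A set of diameter at most $1$ meets at most one group of each level, so it contains at most $2\lambda_k$ spins of $X_k$. At most $125r^3$ such sets cover the ball, which gives (a).

Part (b) is trivial for $k=1$. Assume it for $k$. A component of $U_k$ is then either a component of $U_{k-1}$ or lies within $\ell_k+\lambda_k\le2\ell_k$ of $Y_k$. The $2\ell_k$-neighbourhoods of different groups are more than $s_k-4\ell_k\ge s_k/2$ apart, so a component of the second kind lies in just one of them. Its diameter is at most $\lambda_ks_k+4\ell_k\le\lambda_{k+1}$, which proves (b) for $k+1$. Finally, (a) gives $|\hat G|\le\lambda_k^3(2\ell_k)^3\le\ell_k^4$. ∎

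*Observables:* For unit moments, the spin glass susceptibility of Ref. [7] is

$$
\chi_{SG}=\frac1N\Big[\sum_{i,j}(\hat e_i\cdot\hat e_j)^2\langle S_iS_j\rangle^2\Big],\tag{2}
$$

where $(\hat e_i\cdot\hat e_j)^2$ equals $1$ or $1/9$. The mean square overlap of two replicas is $\chi_{SG}/N$. Taking $L\to\infty$ at fixed $x$, with $N$ rounded down, define

$$
T_x=\sup\{T:\limsup_L\chi_{SG}=\infty\},\qquad
T_x^{(M)}=\sup\{T:\limsup_L\chi_{SG}>M\},
$$

with $\sup\emptyset=0$.

*Equilibration and cluster sizes:* Consider the dynamics in which each cluster $B$ is resampled at rate one from its conditional Gibbs distribution. The following inequality says that its spectral gap is at least $7/8$.

**Proposition 2.** For every disorder realization, every $T>0$, arbitrary site-dependent external fields and every function $f$ of the spins,

$$
\operatorname{Var}f\le\frac87\sum_B\big\langle\operatorname{Var}(f\mid S_{X\setminus B})\big\rangle .\tag{3}
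$$

At low temperature the whole sample may be one cluster, and (3) then says nothing. Above a fixed multiple of $Dx$, however, the cluster sizes have bounded moments.

**Proposition 3.** There are an absolute constant $C_*$ and constants $C_m$, depending only on $m\ge1$, such that for $T\ge C_*Dx$

$$
\Big[\sum_B|B|^m\Big]\le N\Big(1+C_m\frac{Dx}{T}\Big).\tag{4}
$$

Proposition 2 is proved in Appendices A and B, and Proposition 3 in Appendix C.

*Results:* The two propositions give the main result.

**Theorem 4.** There is an absolute constant $C$ such that $\chi_{SG}\le2$ for all $L$, all $0<x\le1$ and all $T\ge CDx$. In particular,

$$
T_x\le CDx .
$$

The susceptibility bound also holds in arbitrary external fields, with connected correlations in (2).

*Proof.* Let $\mathsf C$ be the covariance matrix of the spins. Let $\mathsf W$ be the diagonal matrix whose $i$th entry is the size of the cluster of $i$. Applying (3) to $f=\sum_if_iS_i$ gives

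$$
\operatorname{Var}f\le\frac87\sum_B\Big(\sum_{i\in B}|f_i|\Big)^2\le\frac87\sum_B|B|\sum_{i\in B}f_i^2 .
$$

Thus $0\le\mathsf C\le\frac87\mathsf W$ as quadratic forms. Since $\mathsf C_{ii}\le1$,

$$
\sum_{i,j}\mathsf C_{ij}^2=\operatorname{Tr}\mathsf C^2\le\frac87\operatorname{Tr}\mathsf{CW}\le\frac87\sum_B|B|^2 .
$$

Now use (4) with $m=2$ and take $C=\max(C_*,4C_2/3)$. ∎

The next theorem, proved in Appendix D, shows that the scale $Dx$ in the susceptibility bound is optimal.

**Theorem 5.** For every $M$ there are $\varepsilon>0$ and $N_0$ such that $\chi_{SG}>M$ whenever $x\le\varepsilon$, $0<T\le\varepsilon Dx$ and $N\ge N_0$.

Consequently, for every $M\ge2$ there is $c_M>0$ such that, for all sufficiently small $x$,

$$
c_M\,Dx\le T_x^{(M)}\le C\,Dx .\tag{5}
$$

In diluted spin ice the coupling is $D+3T/(\sqrt2\pi)$ rather than $D$ [1,7]. Theorem 4 then excludes ordering of the ghost spins for $T\ge2CDx$, once $x$ is small. The proofs also apply, with other constants, to parallel Ising axes on a diluted cubic lattice.

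*Conclusions:* We have proved the upper half of the law $T_x\propto x$ inferred numerically in Refs. [6,7], at all concentrations and without any finite-size scaling assumption. Neither the rare regions nor the divergent sum $\sum_j|J_{ij}|$ can raise the ordering temperature to $Dx\ln(1/x)$, or to any other scale much larger than $Dx$. For the onset of large spin glass correlations, Eq. (5) gives both halves of the linear law.

We have not shown that $c_M$ stays away from zero as $M\to\infty$. The existence of the ordered phase and the values of its exponents therefore still rest on simulations. Our constant $C$ is enormous and is not an estimate of $T_x/(Dx)$. The gap in (3) counts cluster updates and ignores the cost of performing them.

## Appendix A: Decomposition of the dipolar interaction

We write the interaction beyond distance $R=1$ as a sum of squares of localized modes. The construction is a version of Calderón's reproducing formula. Ref. [14] gives related decompositions of radial potentials.

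**Lemma 6.** For a suitable $C_0$ there is a measure space of modes $\omega$, each with a centre $y(\omega)$ and a size $t(\omega)\ge1$, and there are square-integrable $\mathbb R^3$-valued functions $A_j(\omega)$, $j\in X$, with the following properties.

(A1) For $i\ne j$ we have $-J_{ij}/T=K_{ij}+(A_i,A_j)$, where $K_{ij}=0$ if $d(r_i,r_j)>1$.

(A2) $A_j(\omega)=0$ unless $d(r_j,y(\omega))\le t(\omega)$.

(A3) If the spins of $Z\subset X$ are at mutual distances at least $\tau\ge1$, and $u$ is supported on modes of size at least $\tau$, then

$$
\sum_{j\in Z}(u,A_j)^2\le\frac{|u|^2}{16\tau^3}.
$$

Here $(\cdot,\cdot)$ and $|\cdot|$ are the $L^2$ product and norm.

*Proof.* If $\Lambda<1$, all distances are below $1$ and no modes are needed. Otherwise choose a smooth real radial function $\psi$, supported in $|r|\le1/2$ and normalized so that

$$
\Phi(q)=\int_q^\infty z\,\hat\psi(z)^2dz\quad\text{satisfies}\quad\Phi(0)=1 .
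$$

Let $\psi_z$ be the periodization of $z^{-3}\psi(\cdot/z)$, and put $g=4\pi/C_0$. The modes are the pairs $(z,y)$ with $z\ge1$ and $y$ in the torus. They have measure $z\,dz\,dy$, centre $y$ and size $\min(z,\Lambda)$. Set

$$
A_j(z,y)=\sqrt g\;\hat e_j\times\nabla\psi_z(y-r_j).
$$

Add one mode of unit mass, size $\Lambda$ and arbitrary centre, on which $A_j=\sqrt{g/V}\,\hat e_j$. Then (A2) holds, and

$$
(A_i,A_j)=\frac gV\,\hat e_i\cdot\Big(1+\sum_{q\ne0}(1-\hat q\hat q^T)\,\Phi(|q|)\,e^{iq\cdot(r_i-r_j)}\Big)\hat e_j .
$$

The distribution $\sum_qe^{iq\cdot r}$ vanishes for $r\ne0$. So, by (1), replacing $\Phi$ by $1$ in this formula gives $-J_{ij}/T$. The difference is the contribution of the scales $0<z<1$, which is supported in $|r|\le1$. This proves (A1).

Property (A3) is vacuous for $\tau>\Lambda$. For $\tau\le\Lambda$ we use $\Phi(q)\le c(1+q^2)^{-2}$ and Poisson summation. The squared norm of $\sum_{j\in Z}f_jA_j$ on the modes of size at least $\tau$ is at most

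$$
\frac{cg}V\sum_q\frac{\big|\sum_jf_j\hat e_je^{iq\cdot r_j}\big|^2}{(1+\tau^2q^2)^2}
\le\frac{cg}{8\pi\tau^3}\sum_{i,j\in Z}|f_if_j|\sum_{n\in\mathbb Z^3}e^{-|r_i-r_j+\Lambda n|/\tau}.
$$

The periodic images of $Z$ are $\tau$-separated, so the right side is at most $cg\tau^{-3}\sum_jf_j^2$. Choose $C_0$ so that $cg\le1/16$. Duality gives (A3). ∎

## Appendix B: The spectral gap

We use two standard results. Prékopa's theorem says that marginals of log-concave functions are log-concave [15]. The Brascamp–Lieb inequality implies that a probability density $e^{-U}$ with $\operatorname{Hess}U\ge\kappa>0$ satisfies $\operatorname{Var}F\le\kappa^{-1}\mathbb E|\nabla F|^2$ [16].

Put $d_i(\omega)=d(r_i,y(\omega))+t(\omega)$. By (A2), the mode $\omega$ involves only spins within $d_i(\omega)$ of $i$. Let $\Omega_k$ be the set of modes with $d_i(\omega)\le\ell_j$ for some $j\le k$ and some $i\in Y_j$. On the spins of $X_k$ define

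$$
A(S)=\sum_{j\in X_k}S_jA_j,\qquad
\mu_k^h(S)\propto\exp\Big(\sum_{i<j}K_{ij}S_iS_j+\tfrac12|1_{\Omega_k}A(S)|^2+h\cdot S\Big).
$$

The $k$-clusters are independent under $\mu_k^h$. Indeed, a mode of $\Omega_k$ involves only spins in one ball of $U_k$. Also, two spins at distance at most $1$ both have positive level, so each lies in the ball of the other.

**Lemma 7.** For all $k$, all fields $h$ and all $u$ supported outside $\Omega_k$,

$$
\operatorname{Var}_{\mu_k^h}(u,A(S))\le\gamma_k|u|^2,\qquad
\gamma_k=\frac1{16}+\sum_{j=1}^k\frac1{\lambda_j}\le\frac18 .
$$

*Proof.* For $k=0$ the spins are independent and $1$-separated, and (A3) gives the claim. Assume it for $k-1$, and drop the index $k$ from $\lambda,\ell,s,p$.

Fix the values $\sigma$ of the spins in $Y_k$. For $\xi$ supported outside $\Omega_{k-1}$, give the remaining spins the weight

$$
\exp\Big(\sum_{i<j}K_{ij}S_iS_j+\tfrac12|1_{\Omega_{k-1}}A(S)|^2+h\cdot S+(\xi,A(S))\Big).\tag{B1}
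$$

Let $Z_\sigma(\xi)$ be its partition function. Let $m_\sigma(\xi)$ and $\Gamma_\sigma(\xi)$ be the mean and covariance of $1_{\Omega_{k-1}^c}A(S)$. These are the gradient and Hessian of $\ln Z_\sigma$. The fixed spins and $\xi$ only change the fields on $X_{k-1}$. Hence (B1) defines a measure of the form $\mu_{k-1}^{h'}$, and

$$
0\le\Gamma_\sigma(\xi)\le\gamma_{k-1}.\tag{B2}
$$

Let $W=\Omega_k\setminus\Omega_{k-1}$, and let $\mathcal W$ be the finite-dimensional span of the functions $1_WA_j$, $j\in X_k$. By Gaussian integration, $\mu_k^h(\cdot\mid\sigma)$ is the mixture of the measures (B1) over $\xi\in\mathcal W$, with density

$$
\pi_\sigma(\xi)\propto e^{-|\xi|^2/2}Z_\sigma(\xi).
$$

*Step 1: the conditional variance.* Let $u$ be a unit vector supported outside $\Omega_k$, so that $u\perp\mathcal W$. By (B2), the function

$$
\tfrac12|\xi|^2+\tfrac12\gamma_{k-1}z^2-\ln Z_\sigma(\xi+zu)
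$$

is convex on $\mathcal W\times\mathbb R$. By Prékopa's theorem, $\frac12\gamma_{k-1}z^2-\ln\mathbb E(e^{z(u,A(S))}\mid\sigma)$ is convex in $z$. Its second derivative at zero gives

$$
\operatorname{Var}\big((u,A(S))\mid\sigma\big)\le\gamma_{k-1}.\tag{B3}
$$

*Step 2: the response to one spin.* Let $\sigma$ and $\sigma'$ differ only at $i\in Y_k$. We show that

$$
\big|\mathbb E(1_{\Omega_k^c}A(S)\mid\sigma)-\mathbb E(1_{\Omega_k^c}A(S)\mid\sigma')\big|\le\lambda^{-2}.\tag{B4}
$$

Set $P=8p$ and $R_\alpha=\lambda^{8\alpha}$, so that $R_P=\ell$ and $2^P=\lambda^8$. Let $O_0$ be the set of all modes, and let $O_\alpha=\{\omega:d_i(\omega)>R_\alpha\}$ for $1\le\alpha\le P$. Then $\Omega_k^c\subset O_P$. Define the norm

$$
\|v\|=\max_{0\le\alpha\le P}2^\alpha|1_{O_\alpha}v| .
$$

Suppose that $\alpha\ge1$ and $d(r_i,r_j)\le R_\alpha/2$. A mode of $O_\alpha$ that involves $j$ has $R_\alpha<2t+R_\alpha/2$, and hence $t>R_\alpha/4$. Applying (A3) to the single spin $j$ gives

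$$
|A_j|\le\tfrac14,\qquad |1_{O_\alpha}A_j|\le2R_\alpha^{-3/2}.\tag{B5}
$$

We first bound $\Gamma=\Gamma_\sigma(\xi)$ in this norm. For $\alpha\ge2$, take unit vectors $v$ and $w$ vanishing on $\Omega_{k-1}$, with $w$ supported in $O_\alpha$ and $v$ supported outside $O_{\alpha-1}$. The variable $(v,A(S))$ depends only on spins within $R_{\alpha-1}$ of $i$. By independence, only the $(k-1)$-clusters that meet this ball contribute to $(w,\Gamma v)$.

By Lemma 1, these clusters lie within $2R_{\alpha-1}$ of $i$. Each has at most $\lambda^5$ spins, and together they have at most $8\lambda^2R_{\alpha-1}^3$. By (B5) and independence, their contribution to $(w,A(S))$ has variance at most

$$
\lambda^5\cdot8\lambda^2R_{\alpha-1}^3\cdot4R_\alpha^{-3}=32\lambda^{-17}.
$$

The Cauchy–Schwarz inequality and (B2) now give $|(w,\Gamma v)|\le2\lambda^{-17/2}$. For a general $v$ it follows that

$$
|1_{O_\alpha}\Gamma v|\le\tfrac18|1_{O_{\alpha-1}}v|+2\lambda^{-17/2}|v| .
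$$

For $\alpha=0,1$ we use (B2) directly. Altogether,

$$
\|\Gamma v\|\le\big(\tfrac14+2\lambda^{-1/2}\big)\|v\|\le\tfrac12\|v\|.\tag{B6}
$$

Next, at fixed $\xi$, flipping $\sigma_i$ changes the fields in (B1) only within distance $\lambda$ of $i$, by (A1) and Lemma 1(b). By independence of the $(k-1)$-clusters, it changes the magnetizations only within distance $2\lambda$. This region has at most $8\lambda^5$ spins, and each has $\|A_j\|\le1/4$ by (B5). Therefore

$$
\|m_\sigma(\xi)-m_{\sigma'}(\xi)\|\le4\lambda^5.\tag{B7}
$$

Now run the Langevin equation

$$
d\xi_t=\big(-\xi_t+1_Wm_\sigma(\xi_t)\big)dt+\sqrt2\,d\beta_t,\qquad\xi_0=0,
$$

where $\beta_t$ is Brownian motion in $\mathcal W$. Define $\xi'_t$ in the same way from $\sigma'$, with the same noise. By (B2), $\pi_\sigma$ and $\pi_{\sigma'}$ are uniformly log-concave, so the two processes converge to them in law. The difference $\Delta_t=m_\sigma(\xi_t)-m_{\sigma'}(\xi_t')$ is bounded, and

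$$
\xi_t-\xi'_t=\int_0^te^{-(t-t')}\,1_W\Delta_{t'}\,dt' .
$$

Multiplication by $1_W$ does not increase $\|\cdot\|$. Hence (B6) and (B7) give

$$
\sup_t\|\Delta_t\|\le\tfrac12\sup_t\|\Delta_t\|+4\lambda^5 .
$$

It follows that $|1_{\Omega_k^c}\Delta_t|\le2^{-P}\cdot8\lambda^5\le\lambda^{-2}$. Taking the expectation and letting $t\to\infty$ proves (B4).

*Step 3: the sum over groups.* For each group $G$ of level $k$, put

$$
w_G=\mathbb E\Big(1_{\Omega_k^c}\sum_{j\in\hat G}S_jA_j\Bigm|\sigma\Big).
$$

Since the $k$-clusters are independent, $w_G$ depends only on the spins of $G$, and

$$
\operatorname{Var}\,\mathbb E\big((u,A(S))\mid\sigma\big)=\sum_G\operatorname{Var}(u,w_G).\tag{B8}
$$

Write $u=u'+u''$, where $u'$ is the part on modes of size at most $s/4$.

By Lemma 1(c), each such mode involves at most one $\hat G$. So $(u',w_G)=(u'_G,w_G)$, where the $u'_G$ are restrictions of $u'$ to disjoint sets. Since $|G|\le\lambda$, (B4) shows that any two values of $w_G$ differ by at most $\lambda^{-1}$. Thus $\sum_G\operatorname{Var}(u',w_G)\le\lambda^{-2}$.

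For $u''$, choose in each $\hat G$ a spin $j(G)$ that maximizes $|(u'',A_j)|$. The chosen spins are $s/4$-separated, so Lemma 1(c) and (A3) give

$$
\sum_G(u'',w_G)^2\le\ell^8\sum_G(u'',A_{j(G)})^2\le\frac{4\ell^8}{s^3}=\frac4\ell\le\lambda^{-2}.
$$

Hence (B8) is at most $4\lambda^{-2}\le\lambda^{-1}$. Adding (B3) completes the induction. ∎

*Proof of Proposition 2.* Apply the Gaussian transformation to the modes outside $\Omega_{k_*}$. By (A1), the Gibbs measure becomes a mixture of the measures $\mu_{k_*}^{h'}$ with $h'_j=h_j+(\xi,A_j)$. Here $\xi$ ranges over the span of the functions $1_{\Omega_{k_*}^c}A_j$.

By Lemma 7, $\xi$ has a density $e^{-U}$ with $\operatorname{Hess}U\ge7/8$. The same lemma gives

$$
|\nabla\,\mathbb E(f\mid\xi)|^2=\big|\operatorname{Cov}\big(f,1_{\Omega_{k_*}^c}A(S)\mid\xi\big)\big|^2\le\tfrac18\operatorname{Var}(f\mid\xi).
$$

The Brascamp–Lieb inequality yields $\operatorname{Var}\mathbb E(f\mid\xi)\le\frac17\mathbb E\operatorname{Var}(f\mid\xi)$. Given $\xi$ the clusters are independent, so the Efron–Stein inequality gives

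$$
\operatorname{Var}f\le\frac87\,\mathbb E\operatorname{Var}(f\mid\xi)\le\frac87\sum_B\mathbb E\operatorname{Var}(f\mid S_{X\setminus B},\xi).
$$

Removing $\xi$ from the conditioning can only increase each term. ∎

## Appendix C: Cluster sizes

*Proof of Proposition 3.* Let $w(r)=\max(1,r)^{-4}$. For every $r>0$, a lattice site has at most $cr^3C_0D/T$ other sites within $r$ units of $R$. Hence

$$
\rho:=x\max_y\sum_{z\ne y}w(d(y,z))\le cC_0\frac{Dx}T,
$$

where $y$ and $z$ run over the lattice.

Let $k\ge1$ and $i\in E_k$. The $s_{k-1}$-component of $i$ in $E_{k-1}$ has $n>\lambda_{k-1}$ spins. For each $j\le k-1$ it is a union of $s_j$-components of $E_j$, because components are kept or removed whole. Each of these has more than $\lambda_j$ spins, since it was kept.

Build a spanning tree of this set, using first edges of length at most $s_0$, then edges of length at most $s_1$, and so on. Fewer than $n/\lambda_j$ of its edges are longer than $s_j$. Therefore

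$$
\prod_{\text{edges}}w(\text{length})\ge e^{-4\kappa n},\qquad
\kappa=\sum_{j\ge0}\frac{\ln s_{j+1}}{\lambda_j}<\infty .
$$

There are at most $4^{n-1}$ shapes of rooted trees with $n$ vertices. For each shape, the expected sum of $\prod w$ over its embeddings in $X$ is at most $N\rho^{n-1}$, as one sees by summing over the leaves one at a time.

Put $\bar\rho=4e^{8\kappa}\rho$, and choose $C_*$ so that $\bar\rho\le1/2$ for $T\ge C_*Dx$. Since $n\ge2$,

$$
\big[\,|E_k|\,\big]\le N\sum_{n>\lambda_{k-1}}e^{4\kappa n}(4\rho)^{n-1}
\le N\sum_{n>\lambda_{k-1}}\bar\rho^{\,n-1}\le4N\bar\rho\;2^{-\lambda_{k-1}} .
$$

A cluster whose highest level is $0$ is a single spin. A cluster whose highest level is $k\ge1$ is a $k$-cluster that contains a spin of $E_k$, and it has at most $\ell_k^4$ spins by Lemma 1(c). Hence

$$
\Big[\sum_B|B|^m\Big]\le N+4N\bar\rho\sum_{k\ge1}\ell_k^{4m}\,2^{-\lambda_{k-1}} .
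$$

The series converges because $\log_2\ell_k=64p_{k-1}^6$ while $\lambda_{k-1}=2^{p_{k-1}}$ for $k\ge2$. ∎

## Appendix D: Growth of the susceptibility below $Dx$

*Proof of Theorem 5.* We show that at low temperature two replicas exert almost the same force on a typical spin. For typical positions, this is possible only if the replicas agree locally up to a global flip.

In this appendix the unit of length is $(V/N)^{1/3}$ and the unit of energy is $Da^3N/V=Dx/\sqrt2$. The temperature is then $\theta=\sqrt2\,T/(Dx)$, and the cubic cell has side $b=(16x)^{1/3}$. It suffices to show that $\chi_{SG}\to\infty$ along every sequence with $x\to0$, $\theta\to0$ and $N\to\infty$. All limits below are taken along such a sequence.

Label the spins, so that their positions are uniform among the $N$-tuples of distinct sites. Write $d_{ij}=d(r_i,r_j)$. Let $\partial_i$ be the derivative with respect to $r_i$ along a fixed cube axis $\hat n$, with the easy axes held fixed. Translations along $\hat n$ by multiples of $b$ preserve the lattice and the easy axes. By scaling to the unit torus, the $m$th derivatives of $J_{ij}$ are at most $c\,d_{ij}^{-3-m}$ for $m\le3$. For two configurations $S,S'$ define

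$$
F_i=\partial_i\mathcal H(S)-\partial_i\mathcal H(S')=\sum_{j\ne i}(S_iS_j-S'_iS'_j)\,\partial_iJ_{ij}.
$$

Fix $r\ge1$ and $Q\ge1$. We use three definitions.

- A spin $i$ is *regular* if $\sum_{j\ne i}d_{ij}^{-4}\le Q$.
- An ordered pair $(i,j)$ of distinct spins is *good* if both are regular, $d_{ij}\le r$, and $|\partial_i\partial_jJ_{ij}|\ge1/Q$.
- A pair is *broken* if $S_iS_j\ne S'_iS'_j$.

A regular spin has no neighbour closer than $Q^{-1/4}$, so each spin belongs to a bounded number of good pairs. Choose $\delta_0=\delta_0(Q)\le Q^{-1/4}/4$ so small that moving spins by at most $\delta_0$ changes $\partial_i\partial_jJ_{ij}$ by at most $1/(2Q)$ for a good pair. Such moves change distances from a regular spin by at most a factor of two. Constants $c_Q$ depend only on $Q$.

*Step 1: there are many good pairs.* The mean number of other spins within distance $z$ of a spin is at most $cz^3$. By Markov's inequality, a spin is irregular with probability at most $cz^3+c/(zQ)$. Taking $z=Q^{-1/4}$ gives $cQ^{-3/4}$. The number of spins within $r$ of a spin has bounded second moment. By the Cauchy–Schwarz inequality, the mean number per spin of pairs within $r$ that have an irregular member tends to zero as $Q\to\infty$, uniformly along the sequence.

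For each pair of sublattices, the intensity of the separations $r_i-r_j$ tends to a multiple of Lebesgue measure. The Ewald kernel and its derivatives tend to those of free space, locally uniformly away from the origin.

In free space, $\partial_i\partial_jJ_{ij}$ is real analytic away from the origin. It does not vanish identically there, because its Fourier transform is proportional to $(q\cdot\hat n)^2(q\cdot\hat e_i)(q\cdot\hat e_j)/q^2$, which is not a polynomial. Its zero set therefore has measure zero.

The mean number of ordered pairs within $r$ is asymptotic to $\frac43\pi r^3N$. We may thus fix $Q$ so large that eventually

$$
[\text{number of good pairs}]\ge r^3N.\tag{D1}
$$

*Step 2: the forces agree.* Let $S,S'$ be independent replicas. Fix all positions except that of spin $i$, and let $\phi(y)=\theta\ln Z$, where $Z$ is the partition function with that spin at $y$. Suppose that $y$ is within $\delta_0/2$ of a regular position and that $\delta\le\delta_0/2$. Taylor's formula and the symmetry $S\leftrightarrow S'$ give

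$$
\begin{aligned}
\phi(y+\delta\hat n)+\phi(y-\delta\hat n)-2\phi(y)
&\ge\theta\ln\langle\cosh(\delta F_i/\theta)\rangle-c_Q\delta^2\\
&\ge\delta\langle|F_i|\rangle-\theta\ln2-c_Q\delta^2 ,
\end{aligned}
$$

where the second line uses Jensen's inequality.

Take $\delta=b\lceil\sqrt\theta/b\rceil$, so that $\delta\to0$ and $\theta/\delta\to0$. Fix an integer $n$, and consider a row of $n$ sites $y,y+\delta\hat n,\dots$ of which at least one is a regular position. Eventually $n\delta\le\delta_0/2$, and the inequality applies at all $n$ sites. Its left side then sums to two first differences of $\phi$, each at most $c_Q\delta$ in size. So the mean of $\langle|F_i|\rangle$ over the row is at most $c_Q(1/n+\delta)+\theta/\delta$.

Rows without a regular position contribute nothing to the mean of $1_{\{i\text{ regular}\}}\langle|F_i|\rangle$. Here occupied sites count as irregular. Now average over all starting sites $y$, which covers each site $n$ times. Restricting spin $i$ to the unoccupied sites costs at most a factor of two. Since $n$ is arbitrary,

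$$
\frac1N\Big[\sum_{i\text{ regular}}\langle|F_i|\rangle\Big]\to0.\tag{D2}
$$

*Step 3: broken pairs produce unequal forces.* Fix $\zeta>0$. We claim that there is $\varepsilon'>0$ with the following property. With probability tending to one over the positions, no choice of $(S,S')$ has $\zeta N$ or more broken good pairs $(i,j)$ with $|F_i|<\varepsilon'$.

From that many pairs one can greedily select at least $\zeta'N$ whose first members are at mutual distances at least $r'$. Here $r'\ge4r$ is a constant chosen below, and $\zeta'>0$ depends only on $\zeta,Q,r,r'$. The selected pairs are disjoint. Let $I$ and $I'$ be the sets of labels of their first and second members.

Move only the spins of $I'$, each by at most $\delta_0$ along $\hat n$. Throughout such a move, for each selected pair $(i,j)$, the derivative $\partial_jF_i$ keeps its sign, and

$$
|\partial_jF_i|\ge\frac1Q,\qquad
\sum_{j'\in I'\setminus\{j\}}|\partial_{j'}F_i|\le\frac{c_Q}{r'}\le\frac1{2Q},
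$$

provided $r'$ is large enough. Suppose that the displacements are $z_j\delta$, with integers $z_j$ not all zero. Integrating along the straight path shows that $F_i$ changes by at least $\delta/(2Q)$ for the pair with the largest $|z_j|$.

Now choose an integer $n$ with $n^{\zeta'}\ge32$. Let $\delta$ be a multiple of $b$ between $\delta_0/(2n)$ and $\delta_0/n$, which eventually exists. Put $\varepsilon'=\delta_0/(8nQ)$.

Fix $(S,S',I,I')$. Let $\mathcal B$ be the set of position tuples for which $I$ and $I'$ can be matched into a selected family as above, with $|F_i|<\varepsilon'$ for all $i\in I$. Each tuple in $\mathcal B$ produces $n^{|I'|}$ different admissible tuples through the displacements $z_j\in\{0,\dots,n-1\}$.

Two different members of $\mathcal B$ cannot produce the same tuple. If they did, they would differ by a nonzero displacement with all $|z_j|<n$. Some $F_i$ with $i\in I$ would then differ between them by at least $\delta/(2Q)\ge2\varepsilon'$, which is impossible.

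Hence $\mathcal B$ has probability at most $n^{-\zeta'N}\le32^{-N}$. There are at most $16^N$ choices of $(S,S',I,I')$, and the claim follows.

*Step 4: conclusion.* By (D2), the mean number of good pairs with $|F_i|\ge\varepsilon'$ is $o(N)$. The total number of good pairs is always $O(N)$. By Step 3, the mean number of broken good pairs is therefore at most $\zeta N+o(N)$ for every $\zeta>0$, so it is $o(N)$.

A pair is broken with thermal probability $\frac12(1-\langle S_iS_j\rangle^2)$. Equations (2) and (D1) now give

$$
\liminf\chi_{SG}\ge r^3/9 .
$$

Since $r$ is arbitrary, $\chi_{SG}\to\infty$. ∎
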